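\documentclass{llncs}
\usepackage{amsmath,amssymb,framed}

\newcommand{\A}{{\sf A}}
\newcommand{\B}{{\sf B}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\D}[1]{\mathcal{D}^{#1}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\commit}{\mathtt{commit}}
\newcommand{\Gen}{\mathtt{Gen}}
\newcommand{\Enc}{\mathtt{Enc}}
\newcommand{\Dec}{\mathtt{Dec}}
\newcommand{\Obf}{\mathtt{Obf}}
\newcommand{\Qry}{\mathtt{Query}}
\newcommand{\Ans}{\mathtt{Answer}}
\newcommand{\Res}{\mathtt{Result}}
\newcommand{\PoK}{\mathtt{PoK}}
\newcommand{\LS}{\mathtt{LS}}
\newcommand{\Ext}{\mathtt{Ext}}
\newcommand{\Sim}{\mathtt{Sim}}
\newcommand{\Run}{\mathtt{Run}}
\newcommand{\Trial}{\mathtt{Trial}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\head}[1]{\medskip\noindent{\sc #1.}}
\newenvironment{proofx}[1]
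  {\medskip\noindent{\bf Proof (\emph{#1}).}\ }
  {\hspace*{\fill}$\blacksquare$\medskip}

\begin{document}
\pagestyle{plain}

\title{The Round Complexity of Fully Simulatable Quantum-Secure
Coin-Flipping and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a five-message classical protocol for flipping a string of
coins that is fully simulatable against poly-sized quantum adversaries
on both sides, without set-up. Earlier work achieved an unspecified
constant number of messages. We assume learning with errors and
quantum fully homomorphic encryption, with slightly super-polynomial
security. We then prove that three messages never suffice, whatever
the simulator does, even for one coin and a small constant simulation
error. In particular, Blum's protocol is simulatable against classical
but not against quantum adversaries. Four messages do not suffice for
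super-logarithmically many coins if the simulator treats the
adversary's first move as a black box, however it uses the code of the
later moves. Our simulators are of this kind, so for this class the
round complexity is exactly five. As applications we obtain
quantum-secure two-party function evaluation in four messages with one
output and five with two, and a four-message zero-knowledge proof of
knowledge.
\end{abstract}

\section{Introduction}

Coin-flipping lets two parties who distrust each other agree on a
random string. Its strongest stand-alone form is full simulatability:
whichever party is corrupted, an efficient simulator can make the
protocol end on a string chosen by an ideal functionality. Such a
string can replace the common random string of an outer protocol.
Lunemann and Nielsen~\cite{LN11} constructed a fully simulatable
protocol with classical messages and security against quantum
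adversaries. It takes polynomially many rounds, and they asked whether
constantly many are enough. Later work showed that they
are~\cite{BS20,ABGKM21}. We ask for the exact number. Throughout, the
parties speak in turn and we count messages.

\head{Our Contribution}
We first show that \emph{five messages suffice} for any polynomial
number of coins (Theorem~\ref{thm:coin}). Both simulators run in strict
quantum polynomial time and have negligible error. The protocol uses
the same primitives as the constant-round zero-knowledge protocol
of~\cite{BS20}, which follow from learning with errors (LWE) and
quantum fully homomorphic encryption (QFHE). We need them to be
slightly super-polynomially secure. Polynomial security is enough if
the honest parties may receive logarithmically many bits of advice.

We then prove two lower bounds (Corollary~\ref{cor:lower}).
\emph{Three messages are impossible for every simulator}, even for one
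coin and any constant error below $1/106$. This needs no assumption.
\emph{Four messages are impossible} for super-logarithmically many
coins if the simulator uses the adversary's first move as a black box,
even if it has the code of all later moves and is allowed
inverse-polynomial error. This class contains all poly-sized black-box
simulators as well as ours. Within it, five messages are therefore
necessary and sufficient.

For unrestricted simulators we leave a gap of one message. We do show
what a four-message protocol would entail: an efficient algorithm that
dictates the outcome, given any circuit for one party's first reply,
however well that circuit is obfuscated (Lemma~\ref{lem:force}). We
also do not know how to reach five messages without QFHE, so our
assumption is not an improvement on the mixed commitments
of~\cite{LN11}.

\head{Related Work}
Against classical adversaries, Blum's three-message
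protocol~\cite{Blum81} for one coin is fully simulatable~\cite{Gol04}.
For long strings, Katz and Ostrovsky~\cite{KO04} proved that five
messages are necessary and sufficient for black-box simulation. Hazay
and Venkitasubramaniam~\cite{HV16} showed that four suffice if
inverse-polynomial error is allowed. Our lower bounds say that neither
the three-message nor the four-message result carries over to quantum
adversaries, the latter for simulators in the class above.

In the quantum setting, Damg{\aa}rd and Lunemann~\cite{DL09} simulated
Blum's protocol efficiently on one side. We show that, with a
non-interactive commitment, the other side cannot be simulated. Full
simulation in polynomially many rounds is due to~\cite{LN11,HSS11}.
Any super-constant number of rounds suffices given semi-honest
oblivious transfer~\cite{CLPY25}, and constantly many suffice with
inverse-polynomial error~\cite{CCLY22}. Constant-round protocols with
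negligible error follow from the work of Bitansky and
Shmueli~\cite{BS20}, and extend to many parties~\cite{ABGKM21,LPY23}.
To our knowledge, no earlier quantum-secure protocol for fully
simulatable coin-flipping or two-party computation has five messages.

Our construction owes much to earlier work. Extraction under
homomorphic encryption is due to~\cite{BKP19}, and its quantum version
to~\cite{BS20,AL20}. The treatment of aborts by Watrous'
rewinding~\cite{Wat09} is from~\cite{BS20}. The closest work is that
of Chardouvelis and Malavolta~\cite{CM21}, who obtain four-message
zero-knowledge by letting extraction and simulation in the security
proof succeed only with a small probability, an idea found
in~\cite{KKS18}. We use the same idea. What we add is a stand-alone
three-message proof of knowledge whose extractor touches only one
exchange of messages. Two such proofs can then overlap, in a schedule
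like that of~\cite{KO04}.

Chia, Chung, Liu and Yamakawa~\cite{CCLY21} ruled out constant-round
zero-knowledge with black-box quantum simulation and negligible error.
From them we take the idea of an adversary whose aborts depend on a
control qubit. Their argument counts oracle queries, whereas our
Lemma~\ref{lem:force} applies to arbitrary simulators. The last step
of our four-message bound is the argument of Goldreich and
Krawczyk~\cite{GK96}, in the quantum form
of~\cite{DFM20,CCLY21,BKS21}. Bartusek and Januzelli~\cite{BJ26}
recently showed that certain protocols in idealized models are
simulatable classically but not quantumly.

\head{Security in the Quantum World}
Two features of quantum adversaries drive our results. First, their
state cannot be copied, so a simulator cannot learn a secret in one run
and use it in another. The remedy of~\cite{BS20} is to run the
adversary under an encryption key of its own choice, and to recover the
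decryption key from its answer. This takes one message from the
adversary and one further exchange. We extract from Alice in messages
1--3 and from Bob in messages 2--4. Message 5 reveals the outcome.

Second, an adversary can follow two strategies in superposition.
Classically, aborted runs are easy to simulate: the honest party
outputs an error, so nobody can compare the transcript with the ideal
coin. Now consider a quantum adversary with two branches. In one it
knows its secret randomness and completes the protocol for half of the
outcomes. In the other it does not know this randomness and always
aborts. A simulator that treats the branches differently destroys
their coherence, and this can be detected. So it must enforce the coin
in the second branch too. But there it knows no more than the other
party does, so it is itself a cheating strategy.

\head{Applications}
The same schedule evaluates any classical poly-time function securely
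against active quantum adversaries. It takes four messages if one party
receives output and five if both do, and both numbers are optimal for
our class of simulators. A four-message zero-knowledge proof of
knowledge is a special case.

\section{Preliminaries}

\noindent{\sc Notation.}
The security parameter is $\kappa$, and $\negl$ stands for a negligible
function of $\kappa$. \emph{Poly-sized} refers to families of quantum
circuits of polynomial size. Distinguishers, and attackers on our
assumptions, may also receive quantum advice. Because of this
non-uniformity, a bound that holds for every family of inputs holds
uniformly over all inputs, and hence on average. We use this fact
without further comment.

\head{Definition of Security}
Honest parties $\A$ and $\B$ are classical and poly-time. A party that
receives no message or a malformed one, or whose check fails, stops and
outputs $\bot$. An adversary consists of one poly-sized circuit for
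each message it sends, called its \emph{moves}, and one for its output.
Its input register may be entangled with a poly-sized reference
register. The \emph{joint output} of an execution consists of the
outputs of both parties and the reference. A protocol is
\emph{correct} for a functionality $\F$ if the outputs of two honest
parties are statistically close to those of $\F$.

\begin{definition}[Security against dishonest Alice]\label{def:sec}
A protocol implements $\F$ against Alice \emph{with error
$\varepsilon$} if for every adversary $\A'$ there is a poly-sized
ideal-world adversary, the \emph{simulator}, such that for all inputs
no poly-sized circuit distinguishes the real from the ideal joint
output with advantage above $\varepsilon+\negl$.
\end{definition}
Security against Bob is symmetric. If no error is mentioned, then
$\varepsilon=0$. A protocol \emph{securely implements} $\F$ if it is
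correct and implements $\F$ against both parties. This implies the
definition in~\cite{LN11}, which has no reference register. Our lower
bounds use only unentangled and efficiently preparable inputs, so they
hold for that definition too.

\begin{definition}[First-move black-box simulation]\label{def:fm}
Allow the adversary's first move to query an oracle $O$, where $O$ is
a function computed by a classical circuit of polynomial size.
Simulation is \emph{first-move black-box} if for each such adversary
there is one poly-sized simulator that satisfies
Definition~\ref{def:sec} for every $O$, given superposition access
to~$O$.
\end{definition}
Such a simulator may depend arbitrarily on all circuits of the
adversary. Only the code of $O$ is withheld.

\section{Security Notions for Coin-Flipping}

The ideal functionality for $\ell=\ell(\kappa)$ coins, with $\ell$
polynomially bounded, is shown in Fig.~\ref{fig:coinF}.
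Following~\cite{LN11}, a protocol is \emph{enforceable} against a party
if it implements $\F_{\ell\text{-}\mathtt{COIN}}$ against that party. It
is \emph{fully simulatable} if it is correct and enforceable against
both.

\begin{figure}[ht]
\small\begin{framed}
\noindent{\sc Functionality} $\F_{\ell\text{-}\mathtt{COIN}}$:
\begin{enumerate}
\item Sample a uniform $h\in\zo^\ell$. If both parties are honest, give
$h$ to both.
\item Otherwise give $h$ to the dishonest party. If it answers $\top$,
give $h$ to the honest party. If it answers $\bot$, give $\bot$.
\end{enumerate}
\end{framed}
\caption{The Ideal Functionality for Coin-Flipping.}\label{fig:coinF}
\end{figure}

For the lower bounds we need a much weaker notion. Give a dishonest
Alice a uniform target $h\in\zo^\ell$ as input. Her \emph{hitting
probability} is the probability that honest Bob outputs $h$. In the
ideal world Bob outputs any fixed string with probability at most
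$2^{-\ell}$. So if the protocol is enforceable against Alice with error
$\varepsilon$, then
\begin{equation}\label{eq:hit}
\text{every poly-sized Alice has hitting probability at most }
2^{-\ell}+\varepsilon+\negl .
\end{equation}

\section{A Three-Message Proof of Knowledge}

\subsection{Tools}\label{sec:tools}

Fix a poly-time computable challenge length $\sigma=\omega(\log\kappa)$
with $\sigma\le\kappa/2$. Call a function $\nu$ \emph{tiny} if
$2^\sigma\nu$ is negligible. We assume the following four classical
primitives, of which only the second also has quantum algorithms. In
each, the stated indistinguishability must hold with tiny advantage
against poly-sized distinguishers.

\medskip\noindent{\bf Commitments.}
The scheme $\commit(m;r)$ is non-interactive and perfectly binding.
Commitments to messages of equal length are indistinguishable.

\medskip\noindent{\bf QFHE.}
Key generation $\Gen$ is classical, and so is the encryption $\Enc$ of
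classical strings. Such ciphertexts are indistinguishable given $pk$,
and always decrypt correctly. With $pk$ one can also encrypt a quantum
register, and evaluate any poly-sized circuit $C$ on it and on a
classical ciphertext. For every key pair and every encryption of a
string $t$, the result of encrypting, evaluating and decrypting is
within negligible diamond distance of $C(t,\cdot)$. Measured outputs of
$C$ yield classical ciphertexts, whose length and decryption circuit
$\Dec_{sk}$ do not depend on the size of $C$. We may assume that $pk$
determines $sk$, by appending to $pk$ a commitment to the coins of
$\Gen$.

\medskip\noindent{\bf Lockable obfuscation.}
For all coins, $\Obf(f,s,p)$ is a circuit that outputs the
\emph{payload} $p$ on inputs $x$ with $f(x)=s$, and $\bot$ on all
others. For any $f,p$ and a uniform secret $s\in\zo^\kappa$, it is
indistinguishable from a dummy that depends only on the sizes of $f$
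and $p$.

\medskip\noindent{\bf Two-message function evaluation.}
A receiver computes $(q,dk)\leftarrow\Qry(x)$, and a sender with a
circuit $C$ replies $e\leftarrow\Ans(q,C)$. For all coins of both,
$\Res(dk,e)=C(x)$. \emph{Query privacy} says that queries for inputs
of equal length are indistinguishable. \emph{Answer privacy} says that
every string $q$ of the right length determines an input $x(q)$, not
necessarily efficiently, such that the answers for two circuits of
equal size that agree on $x(q)$ are indistinguishable. We pad circuits
to equal size where needed.

\medskip
These are the tools of~\cite{BS20}. Commitments~\cite{GHKW17},
obfuscation~\cite{GKW17,WZ17,GKVW20} and function
evaluation~\cite{BD18,OPP14} follow from the quantum hardness of LWE.
QFHE follows from LWE with circular security~\cite{Mah18,Bra18}. With
quasi-polynomial security, as assumed in~\cite{CM21}, one can take
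$\sigma\approx\log\kappa\log\log\kappa$.

\begin{remark}
A suitable $\sigma$ exists even if the primitives are only polynomially
secure. For each $c$, the best advantage of attackers of size
$\kappa^c$ is negligible. Countably many negligible functions are
eventually dominated by a single negligible $\nu$~\cite{Bel02}. Take
$\sigma=\lfloor\frac12\min\{\kappa,\log(1/\nu)\}\rfloor$. This need not
be efficiently computable, so the parties must then be given $\sigma$
as advice.
\end{remark}

We also use the proof system of Lapidot and Shamir~\cite{LS90}. Its
properties are standard, and Appendix~\ref{app:ls} verifies them in our
setting.

\begin{lemma}\label{lem:ls}
Every NP-relation has a perfectly complete three-message proof $\LS$
with messages $(\alpha,\gamma,z)$, where $\alpha$ depends only on the
length of the statement and $\gamma\in\zo^\sigma$ is uniform, such that
the following hold.
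\begin{enumerate}
\item[(a)] For each $\alpha$ there is at most one $\gamma$ for which
some false statement has an accepted response $z$.
\item[(b)] Given $\beta\in\zo^\sigma$, one can efficiently simulate
$\alpha$ and later, given only the statement, the response to challenge
$\beta$. The distinguishing advantage is tiny, even if the statement
and its witness are chosen after $\alpha$.
\item[(c)] Proofs made with two different witnesses are
indistinguishable, even if the statement, both witnesses and $\gamma$
are chosen after $\alpha$.
\end{enumerate}
\end{lemma}

\subsection{The Protocol $\PoK$}\label{sec:pok}

The protocol for an NP-relation $\Rel$ is given in Fig.~\ref{fig:pok}.
The prover locks the witness under a secret $s$, and releases $s$ to a
verifier who guesses an encrypted string $t$. The honest verifier never
tries to guess. The extractor makes the right guess under the
encryption. Completeness is perfect, and acceptance is a public
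function of the transcript.

\begin{figure}[ht]
\small\begin{framed}
\noindent{\sc Protocol} $\PoK$ for $(x,w)\in\Rel$:
\begin{enumerate}
\item The prover samples $t,s\in\zo^\kappa$ and computes
$(pk,sk)=\Gen(r_1)$, $ct=\Enc(pk,t;r_2)$ and
\[L\leftarrow\Obf\big(\Dec_{sk},\,s,\,(r_1,t,r_2,w)\big).\]
He sends $x,pk,ct,L$, a query $q$ for the input $0^\sigma$, and a first
message $\alpha$ of $\LS$.
\item The verifier sets his \emph{guess} to $g=0^\kappa$, and samples
$\gamma\in\zo^\sigma$ and coins $\rho$. Let $D_{\gamma,g}(\beta)=g$ if
$\beta=\gamma$, and $\bot$ otherwise. He computes
\[e=\Ans(q,D_{\gamma,g};\rho),\qquad(q',dk')\leftarrow\Qry(g,\rho),\]
and sends $\gamma,e,q'$.
\item Let $G(g,\rho)=s$ if $g=t$ and $e=\Ans(q,D_{\gamma,g};\rho)$, and
$\bot$ otherwise. The prover sends $e'\leftarrow\Ans(q',G)$. He also
sends the $\LS$ response $z$, for challenge $\gamma$, to the statement:
\begin{quote}
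``$pk,ct,L,e'$ were computed as prescribed, from some $t$, $s$, coins,
and $w$ with $(x,w)\in\Rel$.''
\end{quote}
\end{enumerate}
The verifier accepts if $\LS$ accepts.
\end{framed}
\caption{The Proof of Knowledge $\PoK$.}\label{fig:pok}
\end{figure}

\begin{theorem}\label{thm:pok}
Protocol $\PoK$ has the following two properties.

\emph{Extraction.} Let a poly-sized circuit map message~2 and a quantum
register to message~3 and a register. There is a poly-sized $\Ext$ that
takes message~1 and the register, and outputs a transcript, a register
and a string $w$. For every message~1 and every input state, the
transcript, register and reference are indistinguishable from those of
a run with the honest verifier. The probability that the transcript is
accepting and $(x,w)\notin\Rel$ is negligible.

\emph{Secrecy.} There is a classical poly-time $\Sim$ that plays the
prover given only $x$, and may give up after message~2, such that for
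all $(x,w)\in\Rel$ and every poly-sized verifier ${\sf V}'$,
\[
\Pr[{\sf V}'\text{ outputs }1\text{ with the prover}]
=2^\sigma\Pr[\Sim\text{ goes on and }{\sf V}'\text{ outputs }1]\pm\negl .
\]
\end{theorem}
The full proof is in Appendix~\ref{app:pok}. For extraction, an
encrypted run with guess $t$ reproduces the accepting executions, and a
plain run reproduces the rejecting ones. The prover cannot tell the
guesses apart, so the two success probabilities add up to almost one on
every input state. Quantum rewinding then combines the two runs. For
secrecy, $\Sim$ predicts $\gamma$. A correct prediction lets it fake
the $\LS$ proof. It also lets the reduction read the verifier's guess
from $e$, which shows that the guess is wrong.

We apply $\PoK$ only to prove knowledge of the openings of a list of
commitments. In that case secrecy takes a convenient form.

\begin{corollary}\label{cor:hide}
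Let a poly-sized verifier choose two values of equal length for one
commitment of the list, and the values and coins of all the others. Its
advantage in telling which value was used, given the list and a run of
$\PoK$, is negligible. In particular, it predicts a uniform $\kappa$-bit
committed value only with negligible probability.
\end{corollary}
Indeed, $\Sim$ needs no opening. So the advantage is at most $\negl$
plus $2^\sigma$ times a tiny advantage against $\commit$.

We will call $\Ext$ inside larger protocols. There the honest party's
message consists of message~2 of $\PoK$ and of other parts that are
independent of it. We compute these other parts first and put a copy in
the adversary's register. We then call $\Ext$ on the adversary's move,
and read the other parts of its reply from the output register. The
honest party's state belongs to the reference. We call this
\emph{running the exchange with extraction}. By Theorem~\ref{thm:pok}
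it is indistinguishable from the real exchange. It yields valid
openings whenever $\PoK$ accepts, except for a negligible event that we
ignore from now on.

The other parts are computed once, outside $\Ext$. A reduction can
therefore obtain them from an external challenger, who is never
rewound. This is why two proofs can overlap.

\section{Round Complexity of Strong Coin-Flipping}

\subsection{Five Messages Suffice}

The protocol is given in Fig.~\ref{fig:coin}. Alice commits to her
share $a$, Bob sends his share $b$, and Alice announces $a$ with a
proof. In the manner of Feige and Shamir~\cite{FS89}, this proof has a
second clause, which only a party who knows Bob's secret $u$ can
satisfy. Correctness is immediate.

\begin{figure}[ht]
\small\begin{framed}
\noindent{\sc Protocol} $\Pi^{\mathtt{COIN}}$:
\begin{enumerate}
\item $\A$ samples $a\in\zo^\ell$ and $k\in\zo^\kappa$. She sends
commitments $C_a,C_k$ to them, and message~1 of a proof $\PoK_\A$ of
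knowledge of both openings.
\item $\B$ samples $u\in\zo^\kappa$. He sends message~2 of $\PoK_\A$, a
commitment $C_u$ to $u$, and message~1 of a proof $\PoK_\B$ of
knowledge of its opening.
\item $\A$ sends message~3 of $\PoK_\A$, message~2 of $\PoK_\B$, and
the first message of a further $\LS$ proof.
\item $\B$ checks $\PoK_\A$. He sends message~3 of $\PoK_\B$, a uniform
$b\in\zo^\ell$, and the $\LS$ challenge.
\item $\A$ checks $\PoK_\B$. She sends $a$ and a uniform
$d\in\zo^\kappa$. Using the opening of $C_a$, she completes the $\LS$
proof of the statement:
\begin{quote}
``$C_a$ commits to $a$, or $C_k$ and $C_u$ commit to strings whose XOR
is $d$.''
\end{quote}
\end{enumerate}
$\A$ outputs $a\oplus b$. So does $\B$, if the last proof is accepted.
\end{framed}
\caption{Coin-Flipping in Five Messages.}\label{fig:coin}
\end{figure}

\begin{theorem}\label{thm:coin}
Given the primitives of Section~\ref{sec:tools}, protocol
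$\Pi^{\mathtt{COIN}}$ is fully simulatable for every polynomial $\ell$,
with first-move black-box simulation.
\end{theorem}
The full proof is in Appendix~\ref{app:coin}. Against Alice, the
simulator extracts $a$ and chooses $b$ to hit the ideal coin. Alice
cannot announce another share, since that would require her to predict
$u$. Against Bob, the simulator extracts $u$ and can then announce any
share by using the second clause.

\subsection{Fewer Messages Do Not Suffice}\label{sec:lower}

Let $\Pi$ be a correct coin-flip protocol with at most four messages.
Call the sender of the last message Bob. Add empty messages at the
front, so that Alice sends $m_1,m_3$ and Bob sends $m_2,m_4$. With
coins $r$, Bob's first message is $\B(m_1;r)$ and his output is
$\out(m_1,m_3;r)\in\zo^\ell\cup\{\bot\}$.

Let $F_K$ be a pseudorandom function from first messages to coins that
is secure against superposition queries. It exists if quantum-secure
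one-way functions do~\cite{Zha12}. If $m_1$ is empty, we simply let
$F_K$ output $K$ and need no assumption. Bob's \emph{first reply} is the
function
\[ O_K(m_1)=\B\big(m_1;F_K(m_1)\big). \]

\begin{lemma}[Forcing]\label{lem:force}
Let $\Pi$ be enforceable against Bob with error $\varepsilon$. Fix any
classical circuits of polynomial size for the functions $O_K$. There is
a poly-sized $S$ that, given $h$ and the circuit for $O_K$, outputs
$(m_1,m_3)$ with
\[
\Pr_{K,h}\big[\out(m_1,m_3;F_K(m_1))=h\big]\ \ge\ 1-52\varepsilon-\negl .
\]
If simulation is first-move black-box, then $S$ needs only oracle
access to $O_K$.
\end{lemma}

\begin{theorem}\label{thm:lower}
Let $\Pi$ be enforceable against Bob with a constant error
$\varepsilon<1/52$.
\begin{enumerate}
\item[(i)] If $\Pi$ has at most three messages, some poly-sized Alice
has hitting probability at least $1-52\varepsilon-\negl$.
\item[(ii)] If $\Pi$ has four messages, simulation is first-move
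black-box, and quantum-secure one-way functions exist, then some
poly-sized Alice has inverse-polynomial hitting probability.
\end{enumerate}
\end{theorem}
Both proofs are in Appendix~\ref{app:lower}. The algorithm $S$ is the
simulator for the two-branch adversary from the introduction, run on
the branch that does not know $K$. With three messages, $O_K$ is just
the string $m_2$, so Alice can run $S$ herself. With four, she forwards
one of its queries to Bob.

\begin{corollary}\label{cor:lower}
\begin{enumerate}
\item[(i)] For every $\ell\ge1$, no correct protocol with at most three
messages is enforceable against both parties with a constant error
below $1/106$.
\item[(ii)] Let $\ell=\omega(\log\kappa)$ and assume quantum-secure
one-way functions. No correct four-message protocol is enforceable
against both parties with first-move black-box simulation. This holds
even if only inverse-polynomial errors are required, with a different
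simulator for each error.
\end{enumerate}
\end{corollary}
For (i), compare Theorem~\ref{thm:lower} with~\eqref{eq:hit} to get
$1-52\varepsilon\le\frac12+\varepsilon$. For (ii), use error $1/100$
against Bob to get a hitting probability of at least $1/p$ for a
polynomial $p$. Then use~\eqref{eq:hit} with error $1/(2p)$.

In Blum's protocol with a non-interactive commitment, the committer
sends last. Hiding limits the other party's hitting probability to
$\frac12+\negl$. So by Theorem~\ref{thm:lower}(i), the protocol is not
enforceable against a quantum committer.

\section{Application: Two-Party Function Evaluation}\label{sec:sfe}

Let $f$ be a classical poly-time function of inputs $x_1$ from Alice
and $x_2$ from Bob. In the \emph{one-output} functionality Alice
receives $f(x_1,x_2)$, or $\bot$ if a dishonest Bob inputs $\bot$. In
the \emph{two-output} functionality both receive $f(x_1,x_2)$. A
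dishonest party receives it first and may withhold it from the other.
Fig.~\ref{fig:sfe} implements the first functionality.

\begin{figure}[ht]
\small\begin{framed}
\noindent{\sc Protocol} $\Pi^{f}$:
\begin{enumerate}
\item $\A$ sends $C_1=\commit(x_1;r)$, a commitment $C_u$ to a uniform
$u\in\zo^\kappa$, and message~1 of a proof $\PoK_\A$ for both.
\item $\B$ sends message~2 of $\PoK_\A$, a commitment $C_2$ to $x_2$, a
commitment $C_k$ to a uniform $k\in\zo^\kappa$, message~1 of a proof
$\PoK_\B$ for both, and the first message of a further $\LS$ proof.
\item $\A$ computes $(q,dk)\leftarrow\Qry(x_1,r)$. She sends $q$,
message~3 of $\PoK_\A$, message~2 of $\PoK_\B$, and the $\LS$ challenge.
\item $\B$ checks $\PoK_\A$. Let $E_{x_2}(x,r')=f(x,x_2)$ if
$C_1=\commit(x;r')$, and $\bot$ otherwise. He sends message~3 of
$\PoK_\B$, $e\leftarrow\Ans(q,E_{x_2})$, and a uniform
$d\in\zo^\kappa$. Using the first clause, he completes the $\LS$ proof
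of the statement:
\begin{quote}
``$e$ is an answer to $q$ for $E_{x_2}$, where $C_2$ commits to $x_2$,
or $C_k$ and $C_u$ commit to strings whose XOR is $d$.''
\end{quote}
\end{enumerate}
If both of Bob's proofs are accepted, $\A$ outputs $\Res(dk,e)$.
\end{framed}
\caption{Function Evaluation in Four Messages.}\label{fig:sfe}
\end{figure}

For two outputs we use the standard authentication step~\cite{Gol04}.
Bob adds to his input a random function $\mathtt{tag}$ from a pairwise
independent family with $\kappa$-bit values. The parties run the
one-output protocol so that Alice learns $y=f(x_1,x_2)$ and
$\mathtt{tag}(y)$. She outputs $y$ and sends both values to Bob, who
outputs $y$ if the tag is correct.

\begin{theorem}\label{thm:sfe}
Given the primitives of Section~\ref{sec:tools}, every classical
poly-time $f$ can be securely implemented in four messages with one
output, and in five messages with two. Simulation is first-move
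black-box.
\end{theorem}
The proof is in Appendix~\ref{app:sfe}. For general $f$ and this kind
of simulation, both numbers are optimal. Evaluating the XOR of two
uniform strings with two outputs gives a coin-flip: the simulator
returns the ideal coin as the function value. So
Corollary~\ref{cor:lower} excludes four messages with two outputs. By
the authentication step, it also excludes three messages with one.

\section{Application: Zero-Knowledge Proof of Knowledge}

The functionality for a zero-knowledge proof of knowledge takes $(x,w)$
from the prover. It gives the verifier $x$ and a bit that says whether
$(x,w)\in\Rel$. This is a one-output function in which the verifier,
playing Alice, has empty input.

\begin{corollary}
Given the primitives of Section~\ref{sec:tools}, this functionality has
a secure four-message implementation for every NP-relation $\Rel$.
\end{corollary}
Zero-knowledge alone was known in four messages~\cite{CM21}. The
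corollary adds a knowledge extractor that also simulates the state of a
quantum prover with negligible error.

\appendix

\section{Proof of Lemma~\ref{lem:ls} (Delayed-Input Proofs)}
\label{app:ls}

Reduce the statement to a directed graph $\Gamma$ on $n$ vertices,
where $n$ depends only on its length, and the witness to a Hamiltonian
cycle. The following is done $\sigma$ times in parallel. The prover
commits, entry by entry, to the adjacency matrix of a uniform directed
cycle $Z$ through all $n$ vertices. On challenge bit $0$ he opens the
whole matrix. On bit $1$ he sends a permutation $\pi$, uniform among
those that map his cycle onto $Z$. He then opens entry
$(\pi(i),\pi(j))$ to $0$ for each non-edge $(i,j)$ of $\Gamma$.

\begin{proofx}{Soundness}
If a matrix commits to such a cycle, an accepted answer to bit $1$
shows that $\Gamma$ is Hamiltonian. If it does not, bit $0$ cannot be
answered. So for false statements $\alpha$ determines each bit of the
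only answerable challenge. This is (a).
\end{proofx}

\begin{proofx}{Simulation and witness indistinguishability}
Where $\beta_i=0$, the simulator acts honestly. Where $\beta_i=1$, it
commits to the zero matrix and later uses a uniform $\pi$. Equivalently,
it samples a uniform $Z$, independent of its commitments, and derives
$\pi$ from $Z$ and the witness as the prover does. In this description
it differs from the prover only in the $n$ committed entries on $Z$,
which are never opened. Hiding gives (b).

For (c), change the witness in one repetition at a time. If the
challenge bit of that repetition is $0$, the response does not depend
on the witness. On the event that it is $1$, the argument for (b) shows
that both witnesses are indistinguishable from the same simulation.
\end{proofx}

\section{Proof of Theorem~\ref{thm:pok} (Extraction and Secrecy)}
\label{app:pok}

\begin{proofx}{Extraction}
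Fix message~1. Let $\Run(g)$ be the circuit that computes message~2
with guess $g$, applies the prover's circuit and measures message~3. It
outputs the transcript $\tau$, the prover's register, and
$s'=\Res(dk',e')$, with $s'=0^\kappa$ if this is not a $\kappa$-bit
string. Let $\Lambda^{\rm acc}_g$ and $\Lambda^{\rm rej}_g$ be the
completely positive maps that give $\tau$ and the register in the
accepting and in the rejecting case. The real execution is
$\Lambda^{\rm acc}_0+\Lambda^{\rm rej}_0$.

\smallskip\noindent\emph{Step 1: the guess is hidden.}
For any $g$, message~2 with guess $g$ is indistinguishable from
message~2 with guess $0^\kappa$. To see this, first replace $q'$ by a
query for the all-zero input, using query privacy. Next replace
$D_{\gamma,g}$ by $D_{\gamma,0^\kappa}$. Both circuits output $\bot$ on
$x(q)$ unless $\gamma=x(q)$, which has probability $2^{-\sigma}$. So
answer privacy applies. Finally restore $q'$, now for
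$(0^\kappa,\rho)$.

Acceptance is public, so $\Lambda^{\rm acc}_g$ and
$\Lambda^{\rm acc}_0$ are indistinguishable. In particular, the two
acceptance probabilities differ by a negligible amount, uniformly over
input states.

\smallskip\noindent\emph{Step 2: the encrypted run.}
Call a payload $(r_1,t,r_2,w)$ \emph{valid} if $\Gen(r_1)$ has public
key $pk$, $ct=\Enc(pk,t;r_2)$ and $(x,w)\in\Rel$. The encrypted run
encrypts the prover's register under $pk$ and evaluates $\Run(\cdot)$
on it and on $ct$. This gives, among other things, a classical
ciphertext $\hat s$ of $s'$. The run fails unless $L(\hat s)$ is a valid
payload. Otherwise it computes $sk$ from $r_1$ and decrypts $\tau$ and
the register. It succeeds if $\tau$ is accepting, and then outputs
$\tau$, the register and $w$.

Call $(pk,ct)$ \emph{well-formed} if $pk$ is in the range of $\Gen$ and
$ct$ is an encryption under $pk$ of a $\kappa$-bit string. Then $sk$ and
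the plaintext $t$ are unique. Otherwise put $t=0^\kappa$. We claim that
the success branch of the encrypted run, without $w$, is within
negligible diamond distance of $\Lambda^{\rm acc}_t$.

If $(pk,ct)$ is not well-formed, the run never succeeds. The $\LS$
statement is then always false, so $\Lambda^{\rm acc}_t$ has weight at
most $2^{-\sigma}$ by Lemma~\ref{lem:ls}(a).

Let $(pk,ct)$ be well-formed. Say that $s'$ \emph{opens} $L$ if
$L(\hat s)$ is valid for every $\hat s$ with $\Dec_{sk}(\hat s)=s'$.
Suppose the $\LS$ statement is true in $\Run(t)$, with lock $s$. The
verifier's input $(t,\rho)$ passes both tests in $G$, so $s'=s$ by
perfect correctness of $\Ans$. By perfect correctness of $\Obf$, this
$s'$ opens $L$. Hence, by Lemma~\ref{lem:ls}(a),
\begin{equation}\label{eq:open}
\Pr[\tau\text{ is accepting and }s'\text{ does not open }L]
\le2^{-\sigma}\quad\text{in }\Run(t).
\end{equation}
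Consider a variant of the encrypted run that is given $sk$ and ignores
$L$. By correctness of QFHE, its success branch is negligibly close to
$\Lambda^{\rm acc}_t$, and it satisfies~\eqref{eq:open} up to $\negl$.
Every valid payload yields the same $sk$. So the actual run differs from
the variant only by failing in some cases where $\tau$ is accepting and
$s'$ does not open $L$. This proves the claim.

\smallskip\noindent\emph{Step 3: rewinding.}
Define $\Trial$ as follows. With probability $\frac14$ it performs the
encrypted run. With probability $\frac14$ it performs $\Run(0^\kappa)$
in the clear, and succeeds if $\tau$ is rejecting. Otherwise it fails.
By Step~2 its success branch, without $w$, is negligibly close to
$\frac14(\Lambda^{\rm acc}_t+\Lambda^{\rm rej}_0)$. By Step~1 its
success probability is $\frac14\pm\eta$ on every input state, for a
negligible $\eta$.

We now apply one step of oblivious amplitude
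amplification~\cite{Wat09,BCCKS14}. Let $U$ be a unitary purification
of $\Trial$. Let $\Pi_0$ project onto zeroed ancillas and $\Pi_1$ onto
success, and put $J=\Pi_1U\Pi_0$. Then
$\|J^\dagger J-\frac14\Pi_0\|\le\eta$. The extractor applies
\[ U'=-U(2\Pi_0-I)\,U^\dagger(2\Pi_1-I)\,U \]
and reads the output registers of $\Trial$. Expanding the product gives
\[
\Pi_1U'\Pi_0=3J-4JJ^\dagger J=2J+4J\big(\tfrac14\Pi_0-J^\dagger J\big),
\]
which is within $4\eta$ of $2J$ in operator norm. On every unit input
vector, possibly entangled with a reference, $2J$ gives a vector of
squared norm $1\pm4\eta$. So the failure component has norm
$O(\sqrt\eta)$, and $\Ext$ is within $O(\sqrt\eta)$ of four times the
success branch of $\Trial$.

Thus $\Ext$, without $w$, is negligibly close to
$\Lambda^{\rm acc}_t+\Lambda^{\rm rej}_0$. By Step~1 this is
indistinguishable from the real execution. In the success branch of
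$\Trial$, an accepting $\tau$ comes only from the encrypted run, which
has checked that $(x,w)\in\Rel$.
\end{proofx}

\begin{proofx}{Secrecy}
Sample a uniform $\beta\in\zo^\sigma$ at the start. In each hybrid
$\D{i}$, let $p_i$ be the probability that $\gamma=\beta$ and
${\sf V}'$ outputs $1$. The prover gives up if $\gamma\ne\beta$. In
$\D0$ he is otherwise honest, so $p_0$ is $2^{-\sigma}$ times the real
probability. We show that each step changes $p_i$ by a tiny amount.

In $\D1$ we simulate $\alpha$ and $z$ for challenge $\beta$, using
Lemma~\ref{lem:ls}(b). In $\D2$ we compute
$(q,dk)\leftarrow\Qry(\beta)$, using query privacy.

In $\D3$ we replace $G$ by a circuit that always outputs $\bot$. Let
$\mathsf{Hit}$ be the event that $\gamma=\beta$ and $\Res(dk,e)=t$. It
is decided before message~3, and until then $s$ occurs only in $L$. So
we change its probability by a tiny amount if we replace $L$ by a dummy,
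and after that $ct$ by an encryption of $0^\kappa$. Now $t$ is
independent of $e$ and $dk$. Hence $\Pr[\mathsf{Hit}]$ is at most
$2^{-\kappa}$ plus a tiny term, and this is tiny because
$\sigma\le\kappa/2$.

Suppose that $\gamma=\beta$ and $\mathsf{Hit}$ does not occur. Any
$(g,\rho)$ with $e=\Ans(q,D_{\gamma,g};\rho)$ satisfies
$g=D_{\gamma,g}(\beta)=\Res(dk,e)\neq t$, by perfect correctness. So
$G$ already outputs $\bot$ on every input. Answer privacy now shows that
$p_3-p_2$ is tiny.

In $\D3$ the lock $s$ occurs only in $L$. In $\D4$ we replace $L$ by a
dummy. The prover of $\D4$ does not use $w$, and we let $\Sim$ be this
prover. Since $p_4-p_0$ is tiny, multiplying by $2^\sigma$ gives the
claim.
\end{proofx}

\section{Proof of Theorem~\ref{thm:coin} (Enforceability)}
\label{app:coin}

Both simulators run the adversary's first move once, in the clear, and
apply $\Ext$ only to its second move. So they are first-move black-box.
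If an execution stops early, a reduction completes its own interaction
with the challenger arbitrarily and ignores the reply.

\begin{proofx}{Enforceability against Alice}
The simulator obtains $h$ and plays honest Bob, with two changes. It
runs the exchange of messages 2 and 3 with extraction, obtaining
openings of $C_a$ and $C_k$ to values $a^*$ and $k^*$. And it sends
$b=h\oplus a^*$. It answers $\top$ if Bob accepts both of Alice's
proofs, and $\bot$ otherwise. It outputs what the adversary outputs.

Let $\D0$ be the real execution. Let $\D1$ add the extraction, which is
indistinguishable by Theorem~\ref{thm:pok}. In $\D2$ let
$b=h\oplus a^*$ for a uniform $h$, which changes no distribution. The
ideal execution differs from $\D2$ only if Bob accepts an announced
share $a\ne a^*$.

In that event the first clause of the $\LS$ statement is false, by
perfect binding. Bob samples the challenge after the first $\LS$ message
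is fixed. So by Lemma~\ref{lem:ls}(a), except with probability
$2^{-\sigma}$, the second clause is true, and then $u=d\oplus k^*$.

Now consider a verifier for $\PoK_\B$ that runs all of $\D2$ itself,
except that it obtains $C_u$ and messages 1 and 3 of $\PoK_\B$ from an
external prover. This is possible, since message~1 is needed only before
the call to $\Ext$, and message~3 only after it. The verifier is
poly-sized and outputs $d\oplus k^*$. By Corollary~\ref{cor:hide}, this
equals $u$ with negligible probability.
\end{proofx}

\begin{proofx}{Enforceability against Bob}
The simulator obtains $h$ and plays Alice, with $C_a$ a commitment to
$0^\ell$. It runs the exchange of messages 3 and 4 with extraction,
obtaining an opening of $C_u$ to $u$. If Alice would stop, it answers
$\bot$. Otherwise it sends $a=h\oplus b$ and $d=k\oplus u$, proves the
second clause, and answers $\top$. It outputs what the adversary
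outputs.

Let $\D0$ be the real execution, and let $\D1$ add the extraction.

In $\D2$ let $d=k\oplus u$. We may describe both $\D1$ and $\D2$ by
$d=k'\oplus u$ for a uniform $k'$. They then differ only in whether
$C_k$ commits to $k'$ or to an independent string. Its opening is used
only in $\PoK_\A$. Message~3 of $\PoK_\A$ is computed once, before the
call to $\Ext$. So Corollary~\ref{cor:hide} applies.

In $\D3$ Alice proves the second clause, using the openings of $C_k$
and $C_u$. The first $\LS$ message is computed before the call to
$\Ext$, and the challenge is read after it. So Lemma~\ref{lem:ls}(c)
applies.

In $\D4$ the commitment $C_a$ contains $0^\ell$, while Alice still
announces a uniform $a$. The opening of $C_a$ is now used only in
$\PoK_\A$, so Corollary~\ref{cor:hide} applies again.

In $\D4$ nothing before message~5 depends on $a$. Setting $a=h\oplus b$
for a uniform $h$ therefore changes no distribution, and gives the
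ideal execution.
\end{proofx}

\section{Proofs of Lemma~\ref{lem:force} and Theorem~\ref{thm:lower}
(Lower Bounds)}\label{app:lower}

\begin{proofx}{Forcing}
For $v=(v_0,v_1)\in\zo\times\zo^\ell$ define
$g_v(c)=v_0\oplus\langle v_1,c\rangle$ on $\ell$-bit strings, with the
inner product modulo two, and let $g_v(\bot)=0$.

\smallskip\noindent\emph{The adversary.}
Adversary $\B'$ receives a function $O$, as a circuit in its classical
input or as an oracle. It also has an input register $W$ with basis
states $\ket{j,K,v}$, where $j$ is a bit. It answers $m_1$ with
$O(m_1)$. After receiving $m_3$, it performs the two-outcome projective
measurement on $W$ whose outcome on $\ket{j,K,v}$ is
\[ j\cdot g_v\big(\out(m_1,m_3;F_K(m_1))\big). \]
It does so by computing this bit into an ancilla, uncomputing its
workspace and measuring the ancilla. On outcome $1$ it reads $K$ and
sends the honest $m_4$ for coins $F_K(m_1)$. On outcome $0$ it sends
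nothing. Its output is $(m_1,m_3,W)$.

Let $\hat\B'$ be a simulator for $\B'$ with error $\varepsilon$. We may
give it the ideal coin $h$ at the start. Below, $K$ and $v$ are uniform,
$O=O_K$, and $W$ starts in one of the states
\[
\ket{\psi_0}=\ket{0,0,0},\qquad\ket{\psi_1}=\ket{1,K,v},\qquad
\ket{\psi_\pm}=\big(\ket{\psi_0}\pm\ket{\psi_1}\big)/\sqrt2 .
\]
Let $c=\out(m_1,m_3;F_K(m_1))$ be the outcome determined by the output
transcript. Let $\mathsf{Good}$ be the event $g_v(h)=1$, and let
$\mathsf{Miss}$ be the event $g_v(c)=0$. We write $\top$ and $\bot$ for
the events that the simulator gives these answers. Each test below is
poly-sized for fixed $K$ and $v$. So its real and ideal probabilities
differ by at most $\delta=\varepsilon+\negl$, also on average over $K$
and $v$. We absorb other negligible terms into $\delta$.

\smallskip\noindent\emph{Test 1, on input $\ket{\psi_1}$:} does $g_v$
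map Alice's output to $1$? In the real world Bob's coins are
pseudorandom, and $\B'$ completes the protocol whenever $g_v(c)=1$. By
correctness the answer is yes with probability at least
$\frac12-\negl$. In the ideal world the answer is yes exactly on
$\mathsf{Good}\wedge\top$, and $\Pr[\mathsf{Good}]=\frac12$. Hence
\begin{equation}\label{eq:t1}
\Pr[\mathsf{Good}\wedge\bot\mid\psi_1]\le\delta .
\end{equation}

\noindent\emph{Test 2, on input $\ket{\psi_0}$:} is Alice's output
different from $\bot$? In the real world it never is. Hence
\begin{equation}\label{eq:t2}
\Pr[\top\mid\psi_0]\le\delta .
\end{equation}

\noindent\emph{Test 3, on input $\ket{\psi_\pm}$:} does $\mathsf{Miss}$
occur while $W$ is found orthogonal to $\ket{\psi_\pm}$? This is the
projector
\[
N_\pm=N\otimes\big(I-\ket{\psi_\pm}\bra{\psi_\pm}\big),
\]
where $N$ projects the transcript onto $\mathsf{Miss}$. In the real
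world, given $\mathsf{Miss}$, the measurement of $\B'$ has outcome $0$
on both $\ket{\psi_0}$ and $\ket{\psi_1}$. It then leaves $W$
unchanged, so the test never succeeds. In the ideal world it therefore
succeeds with probability at most $\delta$.

\smallskip\noindent\emph{Linearity.}
For fixed $K$ and $h$, purify the simulator to an isometry on $W$. For
$i\in\zo$, take its output vector on input $\ket{\psi_i}$ and keep the
component in which it answers $\bot$. Let $\phi_i$ be the direct sum of
these components over all $(K,v,h)$ that satisfy $\mathsf{Good}$, each
weighted by the square root of its probability. The projectors act
blockwise on this sum. By linearity, the corresponding vector for input
$\ket{\psi_\pm}$ is $(\phi_0\pm\phi_1)/\sqrt2$.

By~\eqref{eq:t1} we have $\|\phi_1\|^2\le\delta$, and by Test~3 we have
$\|N_\pm(\phi_0\pm\phi_1)\|^2\le2\delta$. The triangle inequality gives
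$\|N_\pm\phi_0\|\le(1+\sqrt2)\sqrt\delta$ for both signs. The states
$\ket{\psi_+}$ and $\ket{\psi_-}$ are orthogonal, so
$N_++N_-\succeq N\otimes I$. Therefore
\[
\Pr[\mathsf{Good}\wedge\bot\wedge\mathsf{Miss}\mid\psi_0]
\le\|N_+\phi_0\|^2+\|N_-\phi_0\|^2\le2(1+\sqrt2)^2\delta\le12\delta .
\]
Adding~\eqref{eq:t2} gives
$\Pr[\mathsf{Good}\wedge\mathsf{Miss}\mid\psi_0]\le13\delta$.

On input $\ket{\psi_0}$ the simulator receives nothing that depends on
$v$, so $(h,c)$ is independent of $v$. Whenever $c\ne h$, including
$c=\bot$, a uniform $v$ satisfies $g_v(h)=1$ and $g_v(c)=0$ with
probability at least $\frac14$. Hence
$\Pr[c\ne h\mid\psi_0]\le52\delta$.

Let $S$ run $\hat\B'$ on $\ket{\psi_0}$ with ideal coin $h$, and output
$(m_1,m_3)$. It depends on $K$ only through $O_K$. Since $\B'$ uses $O$
only in its first move, oracle access suffices if simulation is
first-move black-box.
\end{proofx}

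\begin{proofx}{Three messages}
Here $m_1$ is empty, $K$ is Bob's random tape, and $O_K$ is the constant
$m_2$. Alice receives $m_2$ from the honest Bob. She runs $S$ on it and
on her target $h$, and sends the resulting $m_3$. By
Lemma~\ref{lem:force}, Bob outputs $h$ with probability at least
$1-52\varepsilon-\negl$.
\end{proofx}

\begin{proofx}{Four messages}
Let $S$ make at most $T$ queries, where $T$ is a polynomial. For any
function $H$ from first messages to coins, put
$O_H(m_1)=\B(m_1;H(m_1))$. By Lemma~\ref{lem:force} and
pseudorandomness, for uniform $H$ and $h$,
\begin{equation}\label{eq:rand}
\Pr\big[\out(m_1,m_3;H(m_1))=h:(m_1,m_3)\leftarrow S^{O_H}(h)\big]
\ge1-52\varepsilon-\negl .
\end{equation}

We use the measure-and-reprogram lemma of Don, Fehr and
Majenz~\cite[Lemma~1]{DFM20}. It turns a $T$-query algorithm $S$ into
an efficient two-stage algorithm $\tilde S$. The first stage measures a
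point $x$, either a randomly chosen query or the final output. The
second stage receives a value $y$ and continues with the oracle changed
to $y$ at $x$. For every function $O$, every $x$ and $y$, and every set
$V$,
\begin{multline*}
\Pr[\tilde S^{O}\text{ measures }x\text{ and, given }y,
\text{ outputs }(x,z)\text{ with }z\in V]\\
\ge(2T+1)^{-2}\,
\Pr[S^{O[x\mapsto y]}\text{ outputs }(x,z)\text{ with }z\in V].
\end{multline*}

Alice picks her own $H$ and runs $\tilde S^{O_H}(h)$. She sends the
measured point as $m_1$, uses Bob's reply as $y$, and sends $z$ as
$m_3$. Fix $h$, $H$ and Bob's coins $r$. For each $x$, apply the
inequality with $y=\B(x;r)$ and $V=\{z:\out(x,z;r)=h\}$, and note that
$O_H[x\mapsto y]=O_{H[x\mapsto r]}$. Summing over $x$, Bob outputs $h$
with probability at least
\[
(2T+1)^{-2}\sum_x\Pr\big[S^{O_{H[x\mapsto r]}}(h)\text{ outputs }(x,z)
\text{ with }\out(x,z;r)=h\big].
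\]
For each $x$ and uniform $H$ and $r$, the function $H[x\mapsto r]$ is
uniform and has value $r$ at $x$. So the average of the sum is the
probability in~\eqref{eq:rand}. Finally, Alice implements $H$ by $F$
with a key of her own, at a negligible loss. Her hitting probability is
at least $(1-52\varepsilon)/(2T+1)^2-\negl$.
\end{proofx}

\section{Proof of Theorem~\ref{thm:sfe} (Two-Party Function Evaluation)}
\label{app:sfe}

Correctness follows from that of $\Ans$. As in
Appendix~\ref{app:coin}, $\Ext$ is applied only to the adversary's
second move, and every message exchanged with a challenger is computed
outside $\Ext$. Each simulator outputs what the adversary outputs.

\begin{proofx}{Security against dishonest Alice}
Start from the real execution. In $\D1$, run the exchange of messages 2
and 3 with extraction. This yields openings of $C_1$ to $x_1^*$ and of
$C_u$ to $u$. In $\D2$ let $d=k\oplus u$. This is indistinguishable by
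Corollary~\ref{cor:hide} for $C_k$, exactly as in
Appendix~\ref{app:coin}. In $\D3$ prove the second clause, using
Lemma~\ref{lem:ls}(c).

In $\D4$ replace $E_{x_2}$ by the circuit that outputs
$y=f(x_1^*,x_2)$ on every valid opening of $C_1$, and $\bot$ otherwise.
By perfect binding the two circuits compute the same function, so answer
privacy applies. The opening of $C_2$ is now used only in $\PoK_\B$. In
$\D5$ let $C_2$ commit to zeros, using Corollary~\ref{cor:hide}.

Hybrid $\D5$ depends on $x_2$ only through $y$. The simulator runs
$\D5$ and obtains $y$ by sending $x_1^*$ to the functionality.
\end{proofx}

\begin{proofx}{Security against dishonest Bob}
Start from the real execution. In $\D1$, run the exchange of messages 3
and 4 with extraction. This yields openings of $C_2$ to $x_2^*$ and of
$C_k$ to $k^*$. In $\D2$, an accepting Alice outputs $f(x_1,x_2^*)$ in
place of $\Res(dk,e)$.

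If the first clause is true, these two values agree, by perfect binding
and perfect correctness. The $\LS$ challenge is uniform and is sampled
after the first $\LS$ message is fixed. So by Lemma~\ref{lem:ls}(a), a
false statement is accepted with probability at most $2^{-\sigma}$. If
the second clause is true, then $u=d\oplus k^*$. This has negligible
probability by Corollary~\ref{cor:hide} for $C_u$, where the reduction
chooses $x_1$ and $r$ itself. So $\D1$ and $\D2$ are statistically
close.

The key $dk$ is no longer used. In $\D3$ let $q$ be a query for the
all-zero input, using query privacy. The opening of $C_1$ is now used
only in $\PoK_\A$. In $\D4$ let $C_1$ commit to zeros, using
Corollary~\ref{cor:hide}.

The messages in $\D4$ do not depend on $x_1$. The simulator runs $\D4$.
It sends $x_2^*$ to the functionality if Alice accepts, and $\bot$
otherwise.
\end{proofx}

\begin{proofx}{Two outputs}
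Up to the last message, an adversary attacks the one-output protocol.
We replace this part by its simulator. The rest of the execution is an
efficient operation on the joint output and on a copy of
$\mathtt{tag}$ kept in the reference, so indistinguishability is
preserved.

Against Alice, we send the simulator's input $x_1^*$ to the two-output
functionality and obtain $y$. We return $y$ with a uniform tag, and
answer $\top$ exactly if Alice forwards this pair. By pairwise
independence, the real tag is uniform, and any other pair would pass
Bob's check with probability at most $2^{-\kappa}$.

Against Bob, the simulator produces $\bot$ or a pair
$(x_2^*,\mathtt{tag})$. In the first case we abort. In the second we
send $x_2^*$, obtain $y$, answer $\top$, and give
$(y,\mathtt{tag}(y))$ to the adversary as the last message.
\end{proofx}

\end{document}
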